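\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{\bf A short proof of the limit theorem for the QMLE in general causal time series with exogenous covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}:
We give a short proof of the theorem of Diop and Kengne on the Gaussian quasi-maximum likelihood estimator (QMLE) in affine causal models with covariates. The theorem gives the limit distribution, whether the parameter is interior or on the boundary, and an iterated logarithm bound in the interior case. One pathwise estimate removes the effect of the unobserved past from the likelihood, the score and the Hessian at once. The first-order condition, written as a projection identity, then gives an almost sure representation of the estimator, from which both conclusions follow. The iterated logarithm bound and the strong consistency of the Hannan--Quinn criterion are thereby obtained on the boundary as well.

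\section{Introduction}
Many models for a time series driven by covariates, such as ARMAX and GARCH-X, specify a conditional mean and a conditional scale as functions of the past. Bardet and Wintenberger (2009) developed the quasi-likelihood theory of such equations without covariates. Diop and Kengne (2022) extended it to the following class, in which $X_t\in\R^{d_x}$ is the covariate.

\medskip
\noindent\textbf{Class} $\mathcal{AC}$-$X(M_\theta,f_\theta)$: the solutions of
\begin{equation}\label{model}
Y_t=M_\theta(Y_{t-1},Y_{t-2},\ldots;X_{t-1},X_{t-2},\ldots)\,\xi_t+f_\theta(Y_{t-1},Y_{t-2},\ldots;X_{t-1},X_{t-2},\ldots),\qquad t\in\Z.
\end{equation}
Here $f_\theta$ and $M_\theta$ are real measurable functions, $\theta$ ranges over a compact set $\Theta\subset\R^d$, and the $\xi_t$ are i.i.d.\ with mean $0$ and variance $1$.

\medskip
Their main result (Theorem 2.3; we use the numbering of the arXiv version) says that the normalized QMLE converges to the projection of a Gaussian vector on a cone. Its proof has two long parts. The first controls the error caused by the unobserved past, by separate term-by-term moment computations for the likelihood and its derivatives. The second follows the method of Andrews (1999), also used by Francq and Zako\"{\i}an (2007) and Francq and Thieu (2019). It approximates the likelihood by a quadratic form, introduces the optimizer of that form, proves that both optimizers are $\sqrt n$-consistent, and compares the remainders. For the iterated logarithm bound the reader is sent to a separate argument in Kengne (2021). Later work takes these steps as given. Kengne (2022) quotes the moment computations, and Lee {\it et al.} (2026) start from the conclusion of the quadratic comparison in order to describe the limit law explicitly.

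This note shortens both parts.
\begin{enumerate}
\item[(i)] \textbf{The unobserved past.} Its effect on $f_\theta$, $M_\theta$ and their derivatives at time $t$ is at most $Wt^{-\beta}$, with $\beta>1/2$ and a single random variable $W$. Since $W$ factors out of every sum, no H\"older inequality is needed. Counting degrees then handles the likelihood and its two derivatives together.
\item[(ii)] \textbf{The boundary.} The estimator satisfies an exact projection identity, (\ref{identity}) below. Projections do not increase distances, so this identity gives the rate, the limit law and the iterated logarithm bound in one step. No auxiliary optimizer or remainder lemma is needed.
\end{enumerate}
Both ideas have antecedents. Pathwise bounds of the form $W\rho^t$ are standard for models with geometric memory; see Francq and Zako\"{\i}an (2004) and Straumann and Mikosch (2006). Ours is a polynomial counterpart. Writing a variational inequality as a fixed point of a projection is classical (Kinderlehrer and Stampacchia (1980)), and King and Rockafellar (1993) and Shapiro (1993) derived limit laws of constrained estimators from first-order conditions. Closest to (ii), Frederiksen and Vilandt (2026) combine these conditions with the integral expansion of the score, and solve them explicitly in a GARCH model with one coordinate on the boundary. Our Steps 1 and 2 in Section \ref{sec:main} are the usual computations, as in Bardet and Wintenberger (2009).

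Section 2 states the assumptions and the theorem. Section 3 draws the consequences for model selection, and Section 4 concludes. All proofs are in Section 5; the main theorem needs only Sections \ref{sec:exist} and \ref{sec:main}.

\section{Assumptions and inference}
\subsection{Assumptions}
We write $\|\cdot\|$ for the Euclidean norm of a vector or matrix, $\|\cdot\|_{\mathcal K}$ for its supremum over $\theta\in\mathcal K$, and $\|\cdot\|_r$ for the $L^r$ norm. The symbols $\partial$ and $\partial^2$ denote the gradient and Hessian in $\theta$ (one-sided on the boundary), and a prime denotes transposition. Put $H_\theta=M_\theta^2$. For $\Psi=f$ or $M$ and a compact set $\mathcal K$, consider the following condition.

\medskip
\noindent\textbf{Assumption A}$_i(\Psi_\theta,\mathcal K)$ ($i=0,1,2$): The map $\theta\mapsto\Psi_\theta(y,x)$ is of class $C^i$ on $\mathcal K$, and for all sequences $y,\tilde y,x,\tilde x$,
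\[
\|\partial^i\Psi_\theta(y,x)-\partial^i\Psi_\theta(\tilde y,\tilde x)\|_{\mathcal K}
\le\sum_{k\ge1}\Big(\alpha^{(i)}_{k,Y}(\Psi_\theta,\mathcal K)|y_k-\tilde y_k|+\alpha^{(i)}_{k,X}(\Psi_\theta,\mathcal K)\|x_k-\tilde x_k\|\Big),
\]
with non-negative summable coefficients. Assumption \textbf{A}$_i(H_\theta,\mathcal K)$ is the same with $|y_k^2-\tilde y_k^2|$ in place of $|y_k-\tilde y_k|$.

\medskip
Fix $r\ge2$ with $\|\xi_0\|_r<\infty$. The covariates solve $X_t=g(X_{t-1},X_{t-2},\ldots;\eta_t)$, where the pairs $(\xi_t,\eta_t)$ are i.i.d.\ and
\begin{equation}\label{cov}
\|g(0;\eta_0)\|_r<\infty,\qquad \|g(x;\eta_0)-g(\tilde x;\eta_0)\|_r\le\sum_{k\ge1}\alpha_k(g)\|x_k-\tilde x_k\|,\qquad\sum_{k\ge1}\alpha_k(g)<1 .
\end{equation}
Set $\cF_t=\sigma((\xi_s,\eta_s),\,s\le t)$. Let $\Theta(r)$ be the set of those $\theta$ for which one of the following holds:
\begin{itemize}
\item[(a)] \textbf{A}$_0(f_\theta,\{\theta\})$, \textbf{A}$_0(M_\theta,\{\theta\})$, and $\sum_k\big(\alpha^{(0)}_{k,Y}(f_\theta,\{\theta\})+\|\xi_0\|_r\,\alpha^{(0)}_{k,Y}(M_\theta,\{\theta\})\big)<1$;
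\item[(b)] $f_\theta=0$, \textbf{A}$_0(H_\theta,\{\theta\})$, and $\|\xi_0\|_r^2\sum_k\alpha^{(0)}_{k,Y}(H_\theta,\{\theta\})<1$.
\end{itemize}
This contains the set $\Theta(r)$ of Diop and Kengne, who replace each summand by its maximum with $\alpha_k(g)$.

Let $\theta^*\in\Theta$ be the true parameter, and write $\Psi^t_\theta=\Psi_\theta(Y_{t-1},\ldots;X_{t-1},\ldots)$. The regularity conditions are:
\begin{itemize}
\item[(\textbf{A0})] if $\theta\in\Theta$ and $(f^0_\theta,H^0_\theta)=(f^0_{\theta^*},H^0_{\theta^*})$ a.s., then $\theta=\theta^*$;
\item[(\textbf{A1})] $H_\theta(y,x)\ge\underline h>0$ for all $\theta\in\Theta$ and all $(y,x)$;
\item[(\textbf{A2})] if $c\in\R^d$ and $c'\partial f^0_{\theta^*}=c'\partial H^0_{\theta^*}=0$ a.s., then $c=0$;
\item[(\textbf{A3})] $(\Theta-\theta^*)\cap\mathcal B=\cC\cap\mathcal B$ for a closed convex cone $\cC$ and an open ball $\mathcal B$ centered at $0$.
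\end{itemize}
Condition (\textbf{A2}) is implied by its namesake in Diop and Kengne (2022). Condition (\textbf{A3}) holds with $\cC=\R^d$ at an interior point. In their boundary setting the constrained coordinates range over intervals, $\cC$ is a product of lines and half-lines, and $\Theta$ is taken large enough for the sets $\sqrt n(\Theta-\theta^*)$ to exhaust $\cC$. Condition (\textbf{A3}) is the precise form of this requirement, which their proof uses to identify the projections on $\sqrt n(\Theta-\theta^*)$ and on $\cC$.\footnote{For convex $\Theta$, exhaustion implies (\textbf{A3}), because $\Theta-\theta^*$ then contains a positive multiple of each of the finitely many generators of $\cC$. For an arbitrary compact set, exhaustion alone would not imply the theorem. The dilations of $\{0\}\cup\bigcup_{k\ge1}[4^{-k},2\cdot4^{-k}]$ exhaust $[0,\infty)$, but miss $(2,4)$ whenever $n$ is a power of $16$.}

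\begin{prop}\label{exist}
Suppose that (\ref{cov}) and {\rm(\textbf{A1})} hold, that $\theta^*\in\Theta(r)$, and that either {\rm\textbf{A}}$_0(M_\theta,\Theta)$ holds or $M_\theta=\sqrt{H_\theta}$. Then the model with parameter $\theta^*$ has exactly one $(\cF_t)$-adapted solution $(Y_t,X_t)_{t\in\Z}$ that is bounded in $L^r$. It is stationary and ergodic, jointly with the innovations.
\end{prop}

\subsection{Asymptotic behavior of the QMLE}
We observe this solution at times $1,\ldots,n$. Define
\[
q_t(\theta)=\frac{(Y_t-f^t_\theta)^2}{H^t_\theta}+\log H^t_\theta .
\]
A hat on a quantity at time $t\ge1$ means that $(Y_s,X_s)$ has been replaced by $0$ for all $s\le0$. The QMLE $\wh\theta_n$ is any measurable minimizer over $\Theta$ of $\wh Q_n=n^{-1}\sum_{t=1}^n\wh q_t$. Set
\[
F=\E[\partial^2q_0(\theta^*)],\qquad G=\E[\partial q_0(\theta^*)\,\partial q_0(\theta^*)'],\qquad
Z_n=-F^{-1}\frac1{\sqrt n}\sum_{t=1}^n\partial q_t(\theta^*).
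\]
We shall see that $F$ and $G$ exist and that $F$ is positive definite. Let $z^\cC$ be the projection of $z$ on $\cC$ for the scalar product $\langle u,v\rangle_F=u'Fv$. The map $z\mapsto z^\cC$ fixes $0$, is $1$-Lipschitz for $\|\cdot\|_F$, and is characterized by
\begin{equation}\label{proj}
u=z^\cC\iff u\in\cC\ \text{ and }\ \langle z-u,v-u\rangle_F\le0\ \text{ for all }v\in\cC .
\end{equation}
Finally, let $a_k$ be the sum of $\alpha^{(i)}_{k,Y}(\Psi_\theta,\Theta)+\alpha^{(i)}_{k,X}(\Psi_\theta,\Theta)$ over $i=0,1,2$ and $\Psi=f,M$.

\begin{thm}\label{main}
Let $r\ge4$ and $\theta^*\in\Theta\cap\Theta(r)$. Suppose that {\rm(\textbf{A0})--(\textbf{A3})}, (\ref{cov}), {\rm\textbf{A}}$_i(f_\theta,\Theta)$ and {\rm\textbf{A}}$_i(M_\theta,\Theta)$ hold for $i=0,1,2$, and that
\begin{equation}\label{decay}
a_k=O(k^{-\gamma})\quad\text{for some }\gamma>3/2 .
\end{equation}
Then
\begin{equation}\label{repr}
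\sqrt n(\wh\theta_n-\theta^*)=Z_n^\cC+o(1+\|Z_n\|)\quad a.s.,
\end{equation}
and consequently:
\begin{itemize}
\item[\rm(i)] $\sqrt n(\wh\theta_n-\theta^*)$ converges in distribution to $Z^\cC$, where $Z\sim\mathcal N_d(0,F^{-1}GF^{-1})$;
\item[\rm(ii)] $\wh\theta_n-\theta^*=O\big(\sqrt{\log\log n/n}\,\big)$ a.s.
\end{itemize}
\end{thm}
Assertion (i), together with (ii) for interior $\theta^*$, is Theorem 2.3 of Diop and Kengne (2022). They also consider ARCH-type models in which the Lipschitz conditions bear on $H_\theta$ instead of $M_\theta$. The same proof covers this variant with one more observation.

\begin{prop}\label{arch}
Let $f_\theta=0$ and $M_\theta=\sqrt{H_\theta}$. Assertions {\rm(i)} and {\rm(ii)} remain true if {\rm\textbf{A}}$_i(H_\theta,\Theta)$ replaces {\rm\textbf{A}}$_i(M_\theta,\Theta)$, both in the hypotheses and in the definition of $a_k$.
\end{prop}

\section{Model selection}
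Let $\mathcal M$ be a family of subsets of $\{1,\ldots,d\}$ containing $m^*=\{i:\theta^*_i\ne0\}$. For $m\in\mathcal M$, let $\wh\theta(m)$ minimize $\wh Q_n$ over the set $\Theta_m=\{\theta\in\Theta:\theta_i=0\text{ for }i\notin m\}$, assumed non-empty. The selected model $\wh m_n$ minimizes
\[
\wh C_n(m)=n\wh Q_n(\wh\theta(m))+\kappa_n|m|,\qquad\text{where }\kappa_n/n\to0 .
\]
Let $\lambda$ be the largest eigenvalue of $F^{-1}G$.

\begin{cor}\label{select}
Under the hypotheses of Theorem \ref{main} or of Proposition \ref{arch}:
\begin{itemize}
\item[\rm(i)] if $\kappa_n\to\infty$, then $P(\wh m_n=m^*)\to1$;
\item[\rm(ii)] if $\liminf\kappa_n/\log\log n>\lambda$, then $\wh m_n\to m^*$ a.s.;
\item[\rm(iii)] $\wh\theta(\wh m_n)-\theta^*=O\big(\sqrt{\log\log n/n}\,\big)$ a.s.
\end{itemize}
If $r>4$, then {\rm(ii)} and {\rm(iii)} also hold with (\ref{decay}) replaced by
\begin{equation}\label{weak}
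\sum_{t\ge3}\frac{\rho_t}{\sqrt{t\log\log t}}<\infty,\qquad\text{where }\rho_t=\sum_{k\ge t}a_k .
\end{equation}
\end{cor}
Theorem 3.1 of Diop and Kengne (2022) has (ii) and (iii) for interior $\theta^*$, with an unspecified constant in place of $\lambda$. It requires $\kappa_n/\sqrt{\log\log n}\to\infty$ in (i), which Kengne (2022) relaxed to $\kappa_n\to\infty$ for interior $\theta^*$. With Gaussian innovations $G=2F$, so that $\lambda=2$, the constant of Hannan and Quinn (1979).

\section{Summary and conclusion}
The limit law and the iterated logarithm bound both come from the almost sure representation (\ref{repr}), whose proof is the same for interior and boundary parameters. The moments of the process serve only to make one stationary envelope integrable and the score square integrable. The decay condition (\ref{decay}) enters only through the pathwise bound (\ref{path}) below.

\section{Proofs of the main results}
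The letter $C$ stands for a finite non-random constant that may change between occurrences. Besides Banach's fixed point theorem and Kronecker's lemma, we use the following classical facts.
\begin{itemize}
\item[(\textbf{T1})] (Ranga Rao (1962).) If $(\varphi_t)$ is a stationary ergodic sequence of continuous random functions on $\Theta$ and $\E\|\varphi_0\|_\Theta<\infty$, then $\E\varphi_0$ is continuous and $\|n^{-1}\sum_{t=1}^n\varphi_t-\E\varphi_0\|_\Theta\to0$ a.s.
\item[(\textbf{T2})] (Billingsley (1961), Stout (1970).) Let $S_n$ be the partial sums of a stationary ergodic martingale difference sequence in $\R^d$ with finite covariance matrix $\Sigma$. Then $S_n/\sqrt n$ converges in distribution to $\mathcal N_d(0,\Sigma)$, and for each $c\in\R^d$, $\limsup|c'S_n|/\sqrt{2n\log\log n}=\sqrt{c'\Sigma c}$ a.s.
\end{itemize}

\subsection{Proof of Proposition \ref{exist}}\label{sec:exist}
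We use the standard contraction argument (compare Doukhan and Wintenberger (2008)), first for $X$ and then for $Y$. Adapted processes $V$ with finite norm $\sup_t\|V_t\|_r$ form a Banach space. By (\ref{cov}), conditioning on $\cF_{t-1}$ and Minkowski's inequality, the map $X\mapsto(g(X_{t-1},\ldots;\eta_t))_t$ is a contraction of this space into itself. With its fixed point $X$ inserted, the right-hand side of (\ref{model}) is likewise a contraction in $Y$ in case (a).

In case (b), $H_{\theta^*}$ depends on $y$ only through the $y_k^2$. The equation $Y_t^2=\xi_t^2H^t_{\theta^*}$ is then a contracting equation for the non-negative process $(Y_t^2)$, in the norm $\sup_t\|\cdot\|_{r/2}$. Its solution determines $Y$, because $M^t_{\theta^*}$ has the sign of $M_{\theta^*}(0)$. Indeed, either $M_\theta=\sqrt{H_\theta}$, or $M_{\theta^*}$ is a.s.\ continuous and non-zero on the segment from $0$ to $(Y_{t-k},X_{t-k})_{k\ge1}$.

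The Picard iterates started at $0$, and hence their limits, are time-invariant functions of $(\xi_{t-j},\eta_{t-j})_{j\ge0}$. This gives stationarity and ergodicity.\done

\subsection{Proof of Theorem \ref{main}}\label{sec:main}
Put $N_t=|Y_t|+\|X_t\|$ and
\[
U_t=1+|Y_t|+\sum_{k\ge1}a_kN_{t-k},\qquad\delta_t=\sum_{k\ge t}a_kN_{t-k}.
\]
The sequence $(U_t)$ is stationary and $\E U_0^4<\infty$. For $\Psi=f,M$ and $j=0,1,2$, the Lipschitz conditions give
\begin{equation}\label{basic}
\|\partial^j\Psi^t_\theta\|_\Theta+\|\partial^j\wh\Psi^t_\theta\|_\Theta\le CU_t,\qquad\|\partial^j\wh\Psi^t_\theta-\partial^j\Psi^t_\theta\|_\Theta\le\delta_t .
\end{equation}

\begin{lem}\label{transfer}
Let $\varphi_t,\wh\varphi_t$ be continuous random functions on $\Theta$, with $(\varphi_t)$ stationary and ergodic. Suppose that
\begin{equation}\label{env}
\|\varphi_t\|_\Theta\le B_t,\qquad\|\wh\varphi_t-\varphi_t\|_\Theta\le B_t\delta_t,\qquad\sup_t\E B_t<\infty .
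\end{equation}
Then, almost surely, $\sum_{t=1}^n\|\wh\varphi_t-\varphi_t\|_\Theta=o(\sqrt n)$, and $n^{-1}\sum_{t=1}^n\wh\varphi_t$ converges uniformly to the continuous function $\E\varphi_0$.
\end{lem}
\textbf{Proof.} Choose $\beta$ with $1/2<\beta<\gamma-1$. For $t\ge1$ and $j\ge0$ we have $(t+j)^{-\gamma}\le t^{-\beta}(1+j)^{\beta-\gamma}$. Hence
\begin{equation}\label{path}
\delta_t\le Wt^{-\beta},\qquad\text{where }W=C\sum_{j\ge0}(1+j)^{\beta-\gamma}N_{-j}.
\end{equation}
It follows that
\[
\sum_{t\ge1}t^{-1/2}\|\wh\varphi_t-\varphi_t\|_\Theta\le W\cdot\sum_{t\ge1}t^{-1/2-\beta}B_t .
\]
Each of the two factors has a finite mean, so their product is a.s.\ finite. Kronecker's lemma gives the first assertion, and (\textbf{T1}) then gives the second.\done

\begin{lem}\label{degree}
For $i=0,1,2$, the functions $\varphi_t=\partial^iq_t$ and $\wh\varphi_t=\partial^i\wh q_t$ satisfy (\ref{env}) with $B_t=CU_t^{2+i}$.
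\end{lem}
\textbf{Proof.} Drop the indices $t$ and $\theta$, and put $e=Y-f$ and $\mu=1/M$. Then
\[
q=e^2\mu^2+2\log|M|,\qquad\partial e=-\partial f,\qquad\partial\mu=-\mu^2\partial M,\qquad\partial\log|M|=\mu\,\partial M .
\]
Call $e$ and the entries of $\partial f,\partial M,\partial^2f,\partial^2M$ the \emph{large} variables. By these rules, one differentiation raises the degree in the large variables by at most one. So, apart from the logarithm when $i=0$, each entry of $\partial^iq$ is a fixed polynomial in $\mu$ and the large variables, of degree at most $2+i$ in the latter.

With or without hats, $|\mu|\le\underline h^{-1/2}$ and the large variables are bounded by $CU_t$. By (\ref{basic}) and (\textbf{A1}), putting a hat on any one of them, $\mu$ included, changes it by at most $C\delta_t$. Thus each monomial is bounded by $CU_t^{2+i}$, and putting hats on its factors one at a time changes it by at most $CU_t^{2+i}\delta_t$. The term $\log|M|$ obeys the same bounds, since the logarithm is Lipschitz on $[\underline h^{1/2},\infty)$.\done

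\noindent\textbf{Step 1: consistency.} By the two lemmas with $i=0$, $\wh Q_n$ converges uniformly a.s.\ to the continuous function $Q=\E q_0$. With $R=H^0_{\theta^*}/H^0_\theta$, conditioning on $\cF_{-1}$ gives
\[
Q(\theta)-Q(\theta^*)=\E\Big[R-1-\log R+\frac{(f^0_\theta-f^0_{\theta^*})^2}{H^0_\theta}\Big].
\]
Since $x-1-\log x>0$ for $x\ne1$, (\textbf{A0}) shows that $\theta^*$ is the only minimizer of $Q$. As $\Theta$ is compact, $\wh\theta_n\to\theta^*$ a.s.

\medskip
\noindent\textbf{Step 2: the score.} In the notation of Lemma \ref{degree},
\[
\partial q=-2e\,\frac{\partial f}{H}+(H-e^2)\frac{\partial H}{H^2}.
\]
At $\theta^*$ this equals $-2\xi_t\,\partial f/M+(1-\xi_t^2)\,\partial H/H$. The vectors $\partial f/M$ and $\partial H/H=2\,\partial M/M$ are $\cF_{t-1}$-measurable and square integrable, and $\E\xi_0^4<\infty$. So $\partial q_t(\theta^*)$ is a square integrable, stationary and ergodic martingale difference sequence. By (\textbf{T2}),
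\begin{equation}\label{score}
Z_n\to Z\text{ in distribution},\qquad Z_n=O(\sqrt{\log\log n})\quad a.s.
\end{equation}
Differentiate $\partial q$ once more. At $\theta^*$, the terms that retain a factor $e$ or $H-e^2$ have conditional mean zero. The other terms give
\[
F=\E\Big[\frac{2\,\partial f\,\partial f'}{H}+\frac{\partial H\,\partial H'}{H^2}\Big]_{\theta=\theta^*},
\]
which is positive definite by (\textbf{A2}), as the definition of $Z_n$ requires. Finally, the two lemmas with $i=1$ give
\begin{equation}\label{hatZ}
\wh Z_n:=-F^{-1}\sqrt n\,\partial\wh Q_n(\theta^*)=Z_n+o(1)\quad a.s.
\end{equation}

\noindent\textbf{Step 3: the projection identity.} Put $T_n=\sqrt n(\wh\theta_n-\theta^*)$. Almost surely, $\wh\theta_n-\theta^*\in\cC\cap\mathcal B$ for large $n$. By (\textbf{A3}), $\Theta$ then contains the segment $[\theta^*,\wh\theta_n]$. For any $v\in\cC$, it also contains $\wh\theta_n+s(v-T_n)$ for small $s\ge0$. Since $\wh\theta_n$ is a minimizer,
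\begin{equation}\label{foc}
\partial\wh Q_n(\wh\theta_n)'(v-T_n)\ge0\qquad\text{for all }v\in\cC .
\end{equation}
By (\ref{proj}), this says that $T_n$ is the projection of $T_n-F^{-1}\sqrt n\,\partial\wh Q_n(\wh\theta_n)$. Integrating along the segment,
\begin{equation}\label{ftc}
\sqrt n\,\partial\wh Q_n(\wh\theta_n)=-F\wh Z_n+F_nT_n,\qquad\text{where }F_n=\int_0^1\partial^2\wh Q_n\big(\theta^*+s(\wh\theta_n-\theta^*)\big)\,ds .
\end{equation}
Therefore
\begin{equation}\label{identity}
T_n=\big(\wh Z_n+(I-F^{-1}F_n)T_n\big)^\cC .
\end{equation}
Let $\varepsilon_n$ be the operator norm of $I-F^{-1}F_n$ with respect to $\|\cdot\|_F$. The projection is $1$-Lipschitz and fixes $0$, so
\begin{equation}\label{contract}
\|T_n-\wh Z_n^\cC\|_F\le\varepsilon_n\|T_n\|_F,\qquad(1-\varepsilon_n)\|T_n\|_F\le\|\wh Z_n\|_F .
\end{equation}
Step 1 and the two lemmas with $i=2$ show that $F_n\to F$, that is, $\varepsilon_n\to0$ a.s. Hence (\ref{contract}) and (\ref{hatZ}) give (\ref{repr}). Assertions (i) and (ii) follow from (\ref{repr}), (\ref{score}) and the Lipschitz property of the projection.\done

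\subsection{Proof of Proposition \ref{arch}}
Now take $N_t=Y_t^2+\|X_t\|$ in the definition of $\delta_t$. Lemma \ref{transfer} is unaffected, as it uses only $\E N_0<\infty$. Put
\[
V_t=1+\sum_{k\ge1}a_kN_{t-k},\qquad B_t=C(1+\xi_t^2)V_t^2 .
\]
The variable $V_t$ is in $L^2$ and independent of $\xi_t$, so $B_t$ is integrable. The bounds (\ref{basic}) hold for $\Psi=H$ with $V_t$ in place of $U_t$. With $w=Y_t^2/H^t_\theta$,
\[
q=w+\log H,\qquad\partial q=(1-w)\frac{\partial H}{H},\qquad\partial^2q=(1-w)\frac{\partial^2H}{H}+(2w-1)\frac{\partial H\,\partial H'}{H^2}.
\]
Since $Y_t^2\le C\xi_t^2V_t$, changing one factor at a time shows that $q$, $\partial q$ and the first term of $\partial^2q$ satisfy (\ref{env}). Moreover $\partial H/H$ is square integrable. So Steps 1 and 2 and the relations (\ref{foc})--(\ref{contract}) remain valid.

The last term of $\partial^2q$ has degree three in $V_t$, but its leading part is positive semidefinite. Let $k_t$ be $\partial^2q_t$ with $w$ replaced by $\min(w,2\xi_t^2)$ in that term only, and define $\wh k_t$ from $\partial^2\wh q_t$ in the same way. The map $h\mapsto\min(Y_t^2/h,2\xi_t^2)$ has Lipschitz constant at most $2\xi_t^2/\underline h$ on $[\underline h,\infty)$. Hence $k_t$ and $\wh k_t$ satisfy (\ref{env}). Also $\E k_0(\theta^*)=F$, because $w=\xi_t^2$ at $\theta^*$. As $\partial^2\wh q_t-\wh k_t$ is positive semidefinite, Lemma \ref{transfer} and Step 1 give, in the order of quadratic forms,
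\begin{equation}\label{lower}
\partial^2\wh Q_n\ge(1-o(1))F\quad\text{uniformly on }[\theta^*,\wh\theta_n],\quad a.s.
\end{equation}
Taking $v=0$ in (\ref{foc}) and using (\ref{ftc}), we get $T_n'F_nT_n\le\langle\wh Z_n,T_n\rangle_F$. Thus $\|T_n\|_F\le(1+o(1))\|\wh Z_n\|_F$ a.s. This proves (ii) and shows that $T_n=O_P(1)$.

By (\ref{contract}), assertion (i) follows if $F_n\to F$ in probability. The difference $\partial^2\wh q_t(\theta)-\wh k_t(\theta)$ vanishes when $\wh H^t_\theta\ge H^t_{\theta^*}/2$. For $\theta\in[\theta^*,\wh\theta_n]$ and $t\le n$,
\[
|\wh H^t_\theta-H^t_{\theta^*}|\le\delta_t+C\|T_n\|\,n^{-1/2}\max_{1\le s\le n}V_s .
\]
By (\ref{path}), $\delta_t\le\underline h/4$ beyond an a.s.\ finite time $t_0$. The second term is $o_P(1)$, because $nP(V_0>\epsilon\sqrt n)\to0$ for every $\epsilon>0$. So, with probability tending to one, the difference vanishes on the segment for all $t_0<t\le n$. The first $t_0$ differences are bounded on $\Theta$ and contribute $O(1/n)$ to $F_n$. Lemma \ref{transfer}, applied to $k_t$, now gives $F_n\to F$ in probability.\done

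\subsection{Proof of Corollary \ref{select}}
If $m\not\supseteq m^*$, the compact set $\Theta_m$ does not contain $\theta^*$. By Step 1,
\[
n^{-1}\big(\wh C_n(m)-\wh C_n(m^*)\big)\to\min_{\Theta_m}Q-Q(\theta^*)>0\quad a.s.
\]
So $\wh m_n\supseteq m^*$ for large $n$, a.s. If $m\supseteq m^*$, then $\Theta_m$ satisfies (\textbf{A3}) with the cone $\{v\in\cC:v_i=0\text{ for }i\notin m\}$. The preceding proofs therefore apply to each such $\wh\theta(m)$, which gives (iii).

Let $D_n=n\big(\wh Q_n(\theta^*)-\wh Q_n(\wh\theta_n)\big)$. For $m\supsetneq m^*$ we have $\wh C_n(m)-\wh C_n(m^*)\ge\kappa_n-D_n$. The bound (\ref{lower}) holds under either set of hypotheses, so Taylor's formula gives
\[
D_n\le\langle\wh Z_n,T_n\rangle_F-\tfrac12(1-o(1))\|T_n\|_F^2\le\tfrac12(1+o(1))\|\wh Z_n\|_F^2\quad a.s.
\]
Thus $D_n=O_P(1)$, which proves (i). For $c$ in the unit sphere of $\|\cdot\|_F$, (\textbf{T2}) gives $\limsup\langle c,Z_n\rangle_F^2/(2\log\log n)=c'Gc\le\lambda$. The maximum of $\langle c,Z_n\rangle_F$ over a finite $\epsilon$-net of that sphere is at least $(1-\epsilon)\|Z_n\|_F$. Letting $\epsilon\to0$ and using (\ref{hatZ}), we obtain $\limsup D_n/\log\log n\le\lambda$ a.s., which proves (ii).

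Finally, assume (\ref{weak}) and $r>4$. Since $\rho_t$ is non-increasing, $\rho_t=O(\sqrt{\log\log t/t})$. Hence $\sum_t\E\delta_t^{r/2}\le C\sum_t\rho_t^{r/2}<\infty$, and $\delta_t\to0$ a.s. Our envelopes $B_t$ are stationary and integrable, so $n^{-1}\sum_{t\le n}B_t\delta_t\to0$ a.s., and the uniform convergence in Lemma \ref{transfer} persists. Next, $\|\partial\wh q_t(\theta^*)-\partial q_t(\theta^*)\|$ is at most $CU_t^3\delta_t$ in the setting of Theorem \ref{main}. In that of Proposition \ref{arch} it is at most $C(1+\xi_t^2)V_t\delta_t$, because $|\wh w-w|\le\xi_t^2\delta_t/\underline h$ at $\theta^*$. By H\"older's inequality, its mean is at most $C\rho_t$ in both cases. Then (\ref{weak}) and Kronecker's lemma give $\wh Z_n-Z_n=o(\sqrt{\log\log n})$ a.s., which can replace (\ref{hatZ}) in the proofs of (ii) and (iii).\done

\end{document}
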